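# One closed Reeb orbit is enough: a short proof of van Koert's theorem on exotic contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Koert proved that a closed simply connected manifold with a nice index-positive contact form carries infinitely many contact structures. We give a short proof based on one explicit equation. It defines a contact manifold that is standard at infinity and has a single simple closed Reeb orbit. Inserting it into a Darboux ball adds exactly one low-degree generator to the contact homology complex. The proof needs no Morse–Bott theory, no Reeb dynamics on Brieskorn manifolds, and no theorem on contact connected sums.

## 1. Introduction

Throughout, $M$ is a closed simply connected manifold of dimension $2n-1$, and $\xi=\ker\alpha$ is a contact structure with $c_1(\xi)=0$. Closed Reeb orbits may be multiply covered. The *degree* of a nondegenerate closed orbit is $\mu_{CZ}+n-3$. The form $\alpha$ is *nice* if it is nondegenerate and has no closed orbit of degree $-1$, $0$ or $1$.

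An *arc* is a Reeb trajectory $\sigma$, closed or not, defined on a compact interval of length $|\sigma|$. A *framing* is a symplectic trivialization of $\xi\oplus\mathbb C$. Following Ustilovsky, $\alpha$ is *index-positive* if it has a framing in which the Robbin–Salamon index of every arc is at least $c|\sigma|-b$, for constants $b,c>0$.

**Theorem 1** (van Koert [vK, Theorem 4.8]). *If $M$ admits a nice index-positive contact form, then $M$ carries infinitely many pairwise non-isomorphic contact structures.*

### Previous proofs

Ustilovsky [U1] treated the spheres $S^{4m+1}$ by explicitly perturbing the Reeb flows of certain Brieskorn manifolds. Van Koert's general proof takes contact connected sums with the Brieskorn sphere $\Sigma(p_1,\dots,p_{n-1},2,2)$. It has three main inputs:

1. his algorithm for the orbit spaces, indices and contact homology of Brieskorn manifolds;
2. Bourgeois's Morse–Bott theory, including perturbation by Morse functions on orbifolds [Bo];
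3. Ustilovsky's theorem on the Reeb orbits of a contact connected sum [U2].

The other known route uses the mean Euler characteristic, as developed by Espina [Es]. It avoids computing differentials, but it still needs both a computation on a Brieskorn sphere and an analysis of the Reeb flow through a Weinstein handle. Related results using symplectic homology [KvK, Fa, La] have fillability hypotheses, which Theorem 1 does not.

### What is new

We replace the Brieskorn contact sphere and the handle by a single object, the *plug*
$$(h-1-it)\,y=\chi\cdot(z_1^2+z_2^3+z_3^5+\cdots)$$
of Section 3. The coordinate $t$ increases along all its Reeb trajectories except one circle. So there are no orbit families to enumerate and no handle orbits that could cancel the new generator. Only one orbit and its iterates need an index computation. The construction is the same for all $n\ge3$ and gives the following statement.

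Call a closed orbit *low* if its degree is at most $2n-3$. A nondegenerate orbit is *bad* if its degree and that of its underlying simple orbit have different parities, and *good* otherwise.

**Theorem 2.** *For each $n\ge3$ there is an oriented homotopy $(2n-1)$-sphere $S$ with the following property. Let $\alpha$ be a nondegenerate index-positive form on $M$. Then $M\#S$ has a nondegenerate index-positive form whose low orbits are:*

- *one for each low orbit of $\alpha$, with the same degree and the same type (good or bad);*
- *one new good orbit, of degree $2n-4$;*
- *one new bad orbit, of degree $2n-3$.*

None of inputs 1–3 is used. In particular, we bypass van Koert's algorithm and do not reprove it.

Several ideas are borrowed. Counting in degree $2n-4$ and using the finite order of $S$ are from [vK]. Excluding orbits by their long return times is from [U2]; we prove the estimate we need. Adding a large multiple of $dt$ to obtain a contact form goes back to [TW]. Local modifications of Reeb flows that preserve the contact structure appear in [GRZ, Ke], and punctured Brieskorn spheres are studied in [FH].

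## 2. Standard facts

We use Darboux's theorem, the $C^\infty$-density of nondegenerate forms, Bott's computation $\pi_{2n-2}(U(n))=0$, and the following three facts.

**(H) Contact homology.** *For a nice form, the graded $\mathbb Q$-vector space spanned by the good orbits has a differential of degree $-1$. Its homology $HC_*$ depends, up to isomorphism, only on the cooriented contact structure.*

This is the invariant of [EGH] that is also used in [vK]. For its foundations, note that Pardon's contact dg-algebra [Pa] of a nice form has exactly one graded augmentation. His quasi-isomorphisms therefore induce isomorphisms of linearized homology; see [Ch], or the general algebra in [Hi]. We need no information about the differential.

**(T) Topology.** *The link of $\sum_{j=0}^n w_j^{b_j}$, for $n\ge3$, is homeomorphic to a sphere if three exponents equal $2$ and the others are distinct odd primes* [Br]. *In dimension at least five, oriented homotopy spheres up to diffeomorphism form a finite group under connected sum* [KM, Sm].

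**(I) Indices** ([Lo], [GG, §4]). Let $\mu\colon\widetilde{Sp}(2m)\to\mathbb Z$ be the lower semicontinuous extension of the Conley–Zehnder index. It is conjugation invariant, additive under direct sums, and within $m$ of the Robbin–Salamon index. It is a quasimorphism: for some integer $D=D(m)\geq0$,
$$|\mu(\Psi\Psi')-\mu(\Psi)-\mu(\Psi')|\le D .$$
In the plane, rotation through the angle $2\pi\theta$ has index $2\lceil\theta\rceil-1$. If $E^s$ is a hyperbolic one-parameter group and $k$ is a positive integer, the path $e^{\pi is}E^s$, $0\le s\le k$, has index $k$.

We use $\mu$ to define the degree of degenerate closed orbits too. In a framing, an arc $\sigma$ gives a path $\Psi_\sigma$ in $Sp(2n)$: the linearized flow on $\xi$, plus the identity on $\mathbb C$. Put
$$\rho(\sigma)=\mu(\Psi_\sigma)-D .$$
Then (I) has the following consequences.

- Under concatenation, $\rho(\sigma\sigma')\ge\rho(\sigma)+\rho(\sigma')$.
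- The integer $\rho$ is lower semicontinuous in the arc, the form and the framing. Hence it is bounded below on compact families.
- For a closed orbit in a simply connected manifold, $\deg\sigma=\rho(\sigma)+D+n-2$.
- Index positivity is equivalent to an inequality $\rho(\sigma)\ge c|\sigma|-b$.

On $M$, the last condition does not depend on the framing. Indeed, a change of framing lifts to a map $M\to\widetilde{Sp}(2n)$ with compact image, so it changes $\rho$ by a bounded amount.

## 3. The plug

Let $n\ge3$. On $\mathbb C^n$ use coordinates $(y,z)=(y,z_1,\dots,z_{n-1})$, the standard Liouville form $\lambda=\frac12\sum(p\,dq-q\,dp)$, and $\omega=d\lambda$. The Hamiltonian field of a function $G$ is $X_G=i\nabla G$, so that $dG=\omega(\cdot,X_G)$.

Let $a_1=2,\ a_2=3,\dots,a_{n-1}$ be the first $n-1$ primes, and set
$$f(z)=\sum_j z_j^{a_j},\qquad h(y,z)=\pi\Big(|y|^2+\sum_j\frac{|z_j|^2}{a_j}\Big).$$
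The time-$s$ flow of $X_h$ multiplies $z_j$ by $e^{2\pi is/a_j}$. It multiplies both $y$ and $f$ by $e^{2\pi is}$.

Choose a smooth function $\chi\colon\mathbb C\to[0,1]$ that equals $1$ near $0$ and vanishes outside the disc of radius $\frac12$. On $\mathbb R_t\times\mathbb C^n$ define
$$x=h-1-it,\qquad \Phi=xy-\chi(x)f(z),\qquad P=\Phi^{-1}(0).$$
The set $P$ contains the compact set $K$ and the circle $\gamma$ given by
$$K=P\cap\{|t|\le1,\ h\le2\},\qquad \gamma=\{t=0,\ h=1,\ z=0\}.$$
Where $|x|>\frac12$, the equation of $P$ is just $y=0$. So outside $K$ and near $\partial K$, the set $P$ agrees with $\mathbb R\times\mathbb C^{n-1}$. It is obtained from that space by replacing the box $B=\{|t|\le1,\ h(0,z)\le2\}$ with $K$.

**Proposition 3.** *The set $P$ is a smooth manifold, and $\beta=(\lambda+A\,dt)|_P$ is a contact form for large $A>0$. Moreover:*

*(a) The circle $\gamma$ is a closed Reeb orbit, and $t$ strictly increases along every other trajectory.*

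*(b) For all $k\geq1$ we have $\deg\gamma^k\ge 2n-5+k$. For $k=1,2$, equality holds and $\gamma^k$ is nondegenerate.*

*(c) The manifold $P$ is homeomorphic to $\mathbb R^{2n-1}$.*

**Proof.** *Away from $\gamma$.* At a point of $P\setminus\gamma$, the derivative of $\Phi$ along $\mathbb C^n$ is $\ell+\kappa\,dh$, where $\kappa\in\mathbb C$ and
$$\ell=x\,dy-\chi(x)\,df .$$
The form $\ell$ is complex linear. It is nonzero, because $\ell=0$ forces $x=0$ and $z=0$. Also $\ell(X_h)=2\pi i\,\Phi=0$.

Choose $N$ Hermitian-orthogonal to $\ker\ell$ with $\ell(N)=\kappa$. Then $\omega(N,\ker\ell)=0$, and in particular $dh(N)=\omega(N,X_h)=0$. The shear $Qv=v-dh(v)N$ is therefore invertible, and
$$(\ell+\kappa\,dh)\circ Q=\ell,\qquad \omega(Qv,Qv')=\omega(v,v')\quad\text{for }v,v'\in\ker\ell .$$
So $d\Phi|_{\mathbb C^n}$ is onto, and its kernel $Q(\ker\ell)$ is symplectic. Thus $P\setminus\gamma$ is smooth, and $t$ is a submersion on it with symplectic level sets. Consequently $\ker(\omega|_P)$ is a line field transverse to these level sets.

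*Near $\gamma$.* Here $\chi=1$ and $y\ne0$, so the equation reads $h-1-it=\varphi$, where $\varphi=f/y$. Hence $P$ is the graph $t=-\operatorname{Im}\varphi$ over the level set $\{H=1\}\subset\mathbb C^n$ of
$$H=h-\operatorname{Re}\varphi .$$
Along $\gamma$ we have $d\varphi=0$. So this level set is regular near $\gamma$, and the lift of $X_H$ to the graph spans $\ker(\omega|_P)$.

The Cauchy–Riemann equations give $X_H=X_h-\nabla\operatorname{Im}\varphi$. Since $\varphi$ is invariant under $X_h$,
$$dt(X_H)=|\nabla\operatorname{Im}\varphi|^2\ge0 .$$
On $\gamma$, the field $X_H=X_h$ is tangent to $\gamma$, and $\lambda(X_H)=h=1$.

*The contact condition and (a).* By the two preceding steps, $\ker(\omega|_P)$ is spanned by a vector field $X$ that equals $X_H$ near $\gamma$ and satisfies $dt(X)>0$ off $\gamma$. Since $\lambda(X)>0$ near $\gamma$ and $K$ is compact, $\beta(X)>0$ on $K$ for large $A$. Outside $K$, the field $X$ is a positive multiple of $\partial_t$, so $\beta(X)>0$ there too. Hence $\beta$ is a contact form whose Reeb field is a positive multiple of $X$. This proves (a).

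*Proof of (b).* Along $\gamma$, the contact structure $\xi_P$ is the $z$-space $\mathbb C^{n-1}$. We first check that its constant frame computes the degree.

Identify the ambient contact structure $\ker(\lambda+A\,dt)$ with $\mathbb C^n$ by forgetting $t$. Write it as $\xi_P\oplus\nu$, where $\nu$ is the symplectic complement. The map $d\Phi$ trivializes $\nu$ over all of $P$. Along $\gamma$, the bundle $\nu$ is the $y$-line, and $d\Phi=y\,(dh+i\lambda/A)$ on it. Explicitly,
$$d\Phi(y\zeta)=y\Big(2\operatorname{Re}\zeta+\frac{i\operatorname{Im}\zeta}{2\pi A}\Big),\qquad \zeta\in\mathbb C .$$
Linear interpolation joins this map to $y\zeta\mapsto y\zeta$ through isomorphisms. So the constant frame of $\nu|_\gamma$ extends over a disc in $P$ bounding $\gamma$, which exists by (c). The constant frame of $\mathbb C^n$ extends too. Hence so does that of $\xi_P|_\gamma$.

Now the flow of $X_H$ is the composite of the commuting flows of $X_h$ and $X_{-\operatorname{Re}\varphi}$. The second fixes $\gamma$ pointwise. Since $\varphi=z_1^2/y+O(|z|^3)$, its linearization is a hyperbolic group $E^s$ on the $z_1$-line and the identity on the other $z_j$-lines. Up to reparametrization, the linearized Reeb flow along $\gamma^k$ is therefore
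$$e^{\pi is}E^s\oplus\bigoplus_{j\ge2}e^{2\pi is/a_j},\qquad 0\le s\le k .$$
By (I),
$$\deg\gamma^k=n-3+k+\sum_{j=2}^{n-1}\big(2\lceil k/a_j\rceil-1\big)\ \ge\ 2n-5+k .$$
For $k=1,2$ we have $k<a_j$ for all $j\ge2$, which gives equality and nondegeneracy.

*Proof of (c).* The link
$$\Sigma=\{(u,w,z):\ uw=f(z),\ \ h(w,z)=1-|u|^2\}$$
is homeomorphic to a sphere by (T), because $uw$ is a sum of two squares in linear coordinates. We identify $P$ with $\Sigma\setminus\{(1,0,0)\}$.

The function $x$ maps $P$ to the half-plane $\operatorname{Re}x\ge-1$, with fibres
$$P_x=\{xy=\chi(x)f(z),\ \ h(y,z)=1+\operatorname{Re}x\}.$$
The map $u=x/(x+2)$ identifies this half-plane with the closed unit disc minus the point $1$. Put $w=(x+2)f(z)/x$ for $x\neq0$, and $w=(x+2)y$ for $x$ near $0$. These formulas agree where both apply.

For fixed $x$, the map $(y,z)\mapsto(w,z)$ is a bijection from $\{xy=\chi(x)f\}$ to $\{uw=f\}$. It commutes with the scaling $r\cdot(y,z)=(ry,r^{1/a_j}z_j)$, $r>0$. Along each nonzero orbit of this scaling, $h$ increases from $0$ to $\infty$. Rescaling to the level $h=1-|u|^2$ thus gives a bijection from $P_x$ to the fibre of $\Sigma$ over $u$. When $\operatorname{Re}x=-1$, both fibres are single points.

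Together these maps form a continuous bijection $P\to\Sigma\setminus\{(1,0,0)\}$. It is a homeomorphism by invariance of domain. ∎

Fix $A$. Since $P$ is standard at infinity, adding one point turns it into a smooth homotopy sphere $S$, which we orient by $\beta$. By (a) and (b), the low orbits of $P$ are $\gamma$, which is good of degree $2n-4$, and $\gamma^2$, which is bad of degree $2n-3$.

Forgetting $t$ defines the *standard framing* on $\mathbb R\times\mathbb C^{n-1}$. It extends from a neighbourhood of $\overline{P\setminus K}$ to all of $P$, because $P$ is contractible, $P\setminus K\simeq S^{2n-2}$, and $\pi_{2n-2}(U(n))=0$. Fix such an extension.

**Lemma 4.** *There are $b,c>0$ such that $\rho(\sigma)\ge c|\sigma|-b$ for all arcs $\sigma$ in $K$.*

**Proof.** By (b), $\rho(\gamma^k)\ge1$ for some $k$. Let $T$ be the period of $\gamma^k$. By semicontinuity, $\rho\ge1$ on all arcs of length $T$ that start in some open neighbourhood $U$ of $\gamma$. By (a) and compactness, $t$ increases by at least some $\delta>0$ along every arc of length $T$ that starts in $K\setminus U$.

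Cut $\sigma$ into pieces of length $T$ and one shorter remainder. Since $|t|\le1$ on $K$, at most $2/\delta$ of the pieces start outside $U$. On these pieces and on the remainder, $\rho$ is uniformly bounded below. Every other piece has $\rho\geq1$. Superadditivity gives the claim with $c=1/T$. ∎

## 4. Proof of Theorem 2

*Inserting the plug.* The form $\alpha$ has countably many closed orbits, so some point $p\in M$ lies on none. Take a Darboux cube centred at $p$ in which $\alpha=\lambda+A\,dt$. Choose a framing of $M$ that is standard on this cube.

The dilation $(t,z)\mapsto(\varepsilon^2t,\varepsilon z)$ multiplies $\alpha$ by $\varepsilon^2$. Let $B_\varepsilon$ be the image of $B$. For small $\varepsilon\le1$, use the dilation to replace $B_\varepsilon$ by $(K,\varepsilon^2\beta)$. This gives a contact form $\alpha_\varepsilon$ on $M\#S$.

The framings match once the frame of $\xi_P$ is multiplied by $\varepsilon^{-1}$. The rescaling leaves $\rho$ unchanged on arcs in $K$ and does not increase their lengths. So, by Lemma 4 and the hypothesis on $\alpha$, there are $b,c>0$ independent of $\varepsilon$ such that
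$$\rho(\sigma)\ge c|\sigma|-b \tag{1}$$
for all arcs of $\alpha$ and all arcs of $\alpha_\varepsilon$ in $K$.

*Orbits that leave and return are not low.* An *excursion* is an arc of positive length with ends on $\partial B_\varepsilon$ and interior in $M\setminus B_\varepsilon$. Let $\tau_\varepsilon$ be the infimum of the lengths of excursions.

In the Darboux cube the flow is vertical, so an excursion must leave the cube before returning. Hence $\tau_\varepsilon$ is bounded away from zero. In fact $\tau_\varepsilon\to\infty$ as $\varepsilon\to0$, since otherwise a sequence of excursions would converge to a closed orbit through $p$.

An arc $\sigma$ of $\alpha_\varepsilon$ contains $j\le|\sigma|/\tau_\varepsilon$ excursions. It splits into at most $2j+3$ pieces to which (1) applies. For small $\varepsilon$, superadditivity gives
$$\rho(\sigma)\ \ge\ c|\sigma|-(2j+3)b\ \ge\ \tfrac c2|\sigma|-3b. \tag{2}$$
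So $\alpha_\varepsilon$ is index-positive. By (1) and (2), the low orbits of $\alpha$ and of $\alpha_\varepsilon$ have period at most some $L$ independent of $\varepsilon$.

Fix $\varepsilon$ so small that also $\tau_\varepsilon>L$. Then no low orbit contains an excursion. Hence the low orbits of $\alpha$ avoid $B_\varepsilon$, and those of $\alpha_\varepsilon$ either avoid $K$ or lie in $K$. The low orbits of $\alpha_\varepsilon$ are therefore those of $\alpha$, together with $\gamma$ and $\gamma^2$. They are nondegenerate and have bounded period, so they are finite in number.

*Making the other orbits nondegenerate.* Take nondegenerate forms $\alpha^{(i)}\to\alpha_\varepsilon$ in $C^\infty$ with the same kernel, and rescale the framing accordingly. By (2), there is a $T$ such that $\rho\ge1$ on all arcs of $\alpha_\varepsilon$ of length $T$. By semicontinuity and compactness, the same holds for $\alpha^{(i)}$ when $i$ is large. Superadditivity then gives $\rho(\sigma)\ge|\sigma|/T-b'$, with $b'$ independent of $i$.

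So these forms are index-positive, and their low orbits have uniformly bounded period. Any sequence of such orbits with $i\to\infty$ has a subsequence converging to a closed orbit of $\alpha_\varepsilon$. By lower semicontinuity, that orbit is low. Conversely, each low orbit of $\alpha_\varepsilon$ is nondegenerate, so it has a unique nearby continuation, with the same degree and type. Thus $\alpha^{(i)}$ is the required form for large $i$. ∎

## 5. Proof of Theorem 1

Suppose $n\ge3$, and let $\alpha$ be nice and index-positive. Let $g_j$ be the number of its good orbits of degree $j$. Each $g_j$ is finite, because these orbits are nondegenerate and have bounded period.

Apply Theorem 2 a total of $m$ times. This gives a contact structure $\xi_m$ on $M\#mS$, whose form is nice because $2n-4\ge2$. In degrees $2n-5$, $2n-4$ and $2n-3$, its chain groups have dimensions $g_{2n-5}$, $g_{2n-4}+m$ and $g_{2n-3}$. Whatever the differential is,
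$$m-g_{2n-5}-g_{2n-3}\ \le\ \dim HC_{2n-4}(\xi_m)\ \le\ m+g_{2n-4}.$$

By (T), $M\#mS$ is diffeomorphic to $M$ whenever $m$ is a multiple of the order of $S$. For these $m$, the dimensions above are finite and unbounded. By (H), $M$ carries infinitely many non-isomorphic cooriented contact structures. Each contact structure has only two coorientations, so infinitely many remain distinct when coorientations are forgotten.

For $n=2$ the theorem is classical. Every homotopy class of plane fields on the homotopy $3$-sphere $M$ contains a positive contact structure, by the Lutz–Martinet theorem [Ge]. Gompf's invariant $\theta$ [Go] distinguishes infinitely many of these classes up to orientation-preserving diffeomorphism. ∎
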